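# Optimal readout of a solid state spin ensemble below the projection noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repetitive nuclear-assisted readout has pushed the photon shot noise of nitrogen-vacancy (NV) ensembles below their spin fluctuations. Nuclear spin flips during the readout add a second error, which longer averaging cannot remove. Here the smallest total error is derived in a rate model of the ¹⁴N memory. A balanced pulse sequence adds a variance of $\Lambda^{-1/2}+O(\Lambda^{-1})$ times the projection noise, where $\Lambda$ is the measurement strength per spin flip. For large ensembles no protocol gets below $\Lambda^{-1/2}$, even with feedback, individual spin control and nonlinear estimation. With the parameters of the best reported experiment, the calculated added noise falls by 3.5 dB and comes within 0.5 dB of the large-ensemble bound. A memory of spin $I>1$ breaks the square-root law, with optimal exponent $\lceil I\rceil/(\lceil I\rceil+1)$ when it is not driven during the readout. All results are analytical.

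## Introduction

A spin ensemble can profit from squeezing only if its collective spin is measured with an error below the projection noise. For NV centers, the leading method stores each electron spin in the nitrogen nucleus and interrogates this memory many times [1,2]. Maier et al. applied it to a ¹⁴NV ensemble at 2.7 T and found the shot noise 3.8 dB below the observed spin noise [3]. Projection noise has since been resolved with a ¹⁵N memory [4] and by spin-to-charge conversion [5], at higher readout noise. Cavity readout [6] and dipolar signal amplification [7] offer other routes, which need different hardware or denser samples.

The figure of 3.8 dB refers to fluctuations of the time-averaged spin. These include flips that occur after the state was stored, and for a sensor such flips are errors. Several remedies are known. Counts can be weighted in time [4,8], and single-NV readout has been optimized through the Fisher information [9]. Holzgrafe et al., building on Ref. [2], stored a bit in the outer ¹⁴N levels and corrected errors with radio-frequency (RF) pulses [10]. Distant levels also protect single superconducting qubits [11]. For fixed probing schemes in atomic ensembles, a square-root trade-off between shot noise and spin flips is well established [12]. To my knowledge, none of this work determines the best that an arbitrary ensemble protocol can do.

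Here I give a sequence that improves on Ref. [3] and on the combination of outer-level storage with exponential weights. I prove that it is asymptotically optimal among all adaptive protocols. I then determine the optimal scaling for larger memories and discuss the sensitivity.

## Results

Consider $N$ identical centers with nuclear projections $x_i\in\{+1,0,-1\}$. Each readout repetition moves a nucleus to each neighboring level with probability $\gamma\ll1$. After $m$ repetitions the time is $t=\gamma m$, which is treated as continuous.

A repetition contains two laser pulses, each preceded by a hyperfine-selective microwave (MW) pulse. They produce two Poisson count streams $a$ and $b$. A center contributes $n_1$ photons per pulse when bright and $(1-c)n_1$ when the MW pulse has made it dark, with $0<c<1$. The electron is reset between pulses, and nuclear coherences are neglected. The measurement strength is

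$$
\Lambda=\frac{c^2n_1}{(2-c)\gamma}. \tag{1}
$$

This model is consistent with both nuclear lifetimes measured in Ref. [3], whose parameters give $\Lambda\approx11$ (Supplementary Note 1).

The task is to measure $Z=2J_z=\sum_i\sigma_i$, where $\sigma_i=\pm1$ are the sensor spins at the moment of storage. For a coherent state tilted by an angle $\varphi$ from the equator, they are independent with mean $\sin\varphi$. An ideal measurement has Fisher information $N$ at $\varphi=0$. Define the *added noise* $\delta$ of a real readout through its information,

$$
F=\frac{N}{1+\delta}. \tag{2}
$$

For a specified estimator, $F$ means its squared slope divided by its variance, which cannot exceed the Fisher information of the photon record. The usual readout noise is $\sigma_R=\sqrt{1+\delta}$.

Ref. [3] stores the bit in the levels $+1$ and $0$ and detects $\{+1\}$ against $\{0,-1\}$. A single flip can then reverse a center's contribution. The *balanced readout* has three steps:

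1. Store $\sigma_i$ in the level $x_i=\sigma_i$, as in Ref. [10].
2. Make $\{+1,0\}$ dark before pulse $a$ and $\{0,-1\}$ dark before pulse $b$.
3. For some $\kappa>0$, form the estimate

$$
\hat Z=\frac{(1+\kappa)\gamma}{cn_1}\int_0^\infty e^{-\kappa t}\,(db-da). \tag{3}
$$

The central line is driven in both pulses, so level $0$ drops out of $b-a$. A first flip therefore only erases a contribution. This halves its size and quarters its variance.

The estimate is unbiased for every stored configuration. For every $N$ and every input state, entangled or not, $\operatorname{Var}\hat Z=\operatorname{Var}Z+N\delta_{\rm bal}$ with (Supplementary Note 2)

$$
\delta_{\rm bal}\le\frac{(1+\kappa)^2}{2\kappa\Lambda}+\frac{\kappa+2}{\kappa(2\kappa+3)}. \tag{4}
$$

The first term is shot noise and the second is flip noise.

One might hope to do better by correcting errors or adapting the pulses. Allow therefore any encoding of each bit in its own nucleus, any readout duration and any estimator. At each repetition, using all earlier counts, the protocol may apply any stochastic map to the levels of each nucleus separately. It may also choose any brightness between dark and bright for each center, level and stream. All centers are illuminated together and share the detector.

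Every such protocol obeys (Supplementary Note 4)

$$
\delta\ge\frac{1}{\sqrt{\Lambda'}+4\Lambda'/N},\qquad \Lambda'=\frac{1-c/2}{1-c}\,\Lambda. \tag{5}
$$

For large ensembles the contrast factor can be removed (Supplementary Note 5). Let $\delta_{\rm opt}(N)$ be the infimum over all protocols. Together with Eq. (4), this gives for $\Lambda\ge1$

$$
\boxed{\;\frac1{\sqrt\Lambda}\le\liminf_{N\to\infty}\delta_{\rm opt}\le\limsup_{N\to\infty}\delta_{\rm opt}\le\frac1{\sqrt\Lambda}+\frac2\Lambda\;} \tag{6}
$$

The balanced readout thus attains both the optimal exponent and the optimal constant. The obstruction is that both outer levels decay to level $0$. A nucleus that has made this jump has lost its bit, and no later control can restore it.

The schemes compare as follows (Supplementary Notes 2–5).

| Readout | $\delta$ at $\Lambda=11$ | $\delta\sqrt\Lambda$ as $\Lambda\to\infty$ |
|---|---|---|
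| Sequence of Ref. [3], $m=25000$ | 2.16 | – |
| Sequence of Ref. [3], best $m$ | 0.94 | $4/\sqrt3$ |
| Any protocol on a two-level memory with equal $\gamma$, $N\to\infty$ | $\ge0.58$ | $\ge\sqrt2$ |
| Outer-level storage, detection of Ref. [3], best exponential weights | 0.49 | $\sqrt2$ |
| **Balanced readout** | **0.42** | **1** |
| Any protocol on ¹⁴N, $N\to\infty$ | $\ge0.37$ | $\ge1$ |

The third row covers every readout of this kind with a ¹⁵N memory. For the ensemble sizes $N=31$ and $170$ of Ref. [3], the ¹⁴N bounds are $0.30$ and $0.35$.

The reduction matters most for squeezed states. If the loss of spin length is negligible, a state with $\operatorname{Var}Z=\xi^2N$ beats the standard quantum limit when $\xi^2<1-\delta$. At $\Lambda=11$ this takes about 12 dB of squeezing with the optimized sequence of Ref. [3], and 2.4 dB with the balanced readout.

A larger memory changes the scaling. Let its levels form a connected graph whose edges are the allowed flips, with nonzero rates in both directions. Let $d$ be the diameter of the graph and $k=\lceil d/2\rceil$. Define $\Lambda$ with the smallest flip probability. Consider protocols that do not drive the memory after storage, with any encoding, adaptive MW pulses and any estimator. For $\Lambda\to\infty$ and $N\ge\Lambda^{k/(k+1)}$ (Supplementary Note 6),

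$$
\delta_{\rm opt}=\Theta\!\left(\Lambda^{-k/(k+1)}\right). \tag{7}
$$

A nuclear spin $I$ has $k=\lceil I\rceil$. A ¹⁴N nucleus with one additional resolved spin-1/2 has $d=3$ and reaches $\Lambda^{-2/3}$. It then beats every ¹⁴N protocol by a factor that grows without bound.

Finally, balanced detection helps with unsqueezed sensing, because it measures the full nuclear $I_z$. The sensitivity estimate of Ref. [3] allots 5.8 ms to nuclear initialization and one RF gate. Nine sensing periods of 15 µs, each followed by a swap with one 600 µs RF pulse, fit into the same time. Alternating these swaps between the two nuclear transitions brings the nucleus to the spin temperature of the electron, so no initialization is needed. This is the saturating counter of finite-memory statistics [13]. Its response is $\langle x\rangle\approx\tfrac43\varphi$, and its variance is $2/3$.

With ideal swaps and the readout length $m=2700$ of Ref. [3], the phase variance per cycle falls from $2.19/N$ to $0.94/N$ (Supplementary Note 7). This is a sensitivity gain of 3.7 dB at equal cycle time. The longer readout of Eq. (3) gives $0.63/N$. These values use nine interrogations of a persistent signal, so they do not beat the standard quantum limit for those nine.

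## Conclusion and Discussion

Within the rate model, Eq. (6) settles the leading-order performance of repetitive readout for large ¹⁴NV ensembles. It is reached with fixed pulses and a linear filter. At present parameters the added noise is 3.5 dB below that of the optimized sequence of Ref. [3]. It is 0.7 dB below that of outer-level storage with exponential weights, and this gap grows to 1.5 dB at large $\Lambda$. For large ensembles, feedback and error correction can gain at most another 0.5 dB.

These are predictions and have not been tested experimentally. They assume equal centers and an ideal storage step. The bounds do not cover interactions between centers, spin-to-charge conversion, cavity readout, or information that the electron retains between pulses. Substantial further progress therefore requires one of these resources, a larger $\Lambda$, or a larger memory.

## Supplementary Note 1: Model parameters

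In the time $t$, each of the jumps $\pm1\to0$ and $0\to\pm1$ has rate 1. The transition probabilities needed below are

$$
P_{+\to+}=\tfrac13+\tfrac12e^{-t}+\tfrac16e^{-3t},\qquad P_{0\to+}=P_{\pm\to0}=\tfrac13(1-e^{-3t}).
$$

Ref. [3] reports decay constants of 8392 repetitions for level $0$ and 19430 for level $+1$. The first fixes $3\gamma=1/8392$, or $\gamma\approx4.0\times10^{-5}$. The normalized decay of level $+1$ is then $\tfrac34e^{-t}+\tfrac14e^{-3t}$. It reaches $1/e$ at $t\approx0.78$, or about 19600 repetitions, close to the second value.

The sensitivity table of Ref. [3] gives $c=0.15$ and $n_1=0.036$, which I read as photons per center and pulse. Hence $\Lambda\approx11$ and $\Lambda'\approx12$.

This calibration is uncertain. At $m=25000$ the model gives a ratio $0.59\Lambda$ between the thermal spin variance and the shot-noise variance. Equating this ratio to 3.8 dB would give $\Lambda\approx4$. The table entries $0.94$, $0.42$ and $0.37$ then become $1.86$, $0.84$ and $0.72$, so the gain remains 3.5 dB.

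Below, $r=n_1/\gamma$ is the bright count rate of one center.

## Supplementary Note 2: Noise of the balanced readout

The rate of $b-a$ is $rc\sum_ix_i$. If $N_0$ nuclei are in level $0$, the rate of $a+b$ is

$$
r[2N-c(N+N_0)]\le rN(2-c).
$$

Given the nuclear trajectories, the shot-noise part of $\hat Z$ thus has mean zero and variance at most $N(1+\kappa)^2/(2\kappa\Lambda)$.

Each nucleus obeys $dx=-x\,dt+d\mu$. Here $\mu$ is a martingale with variance rate $1+y$, where $y=\mathbb 1[x=0]$. Integrating $d(e^{-\kappa t}x)$ gives

$$
(1+\kappa)\int_0^\infty e^{-\kappa t}x\,dt=x(0)+\int_0^\infty e^{-\kappa t}d\mu. \tag{S1}
$$

So $\hat Z$ is unbiased. For either value $x(0)=\pm1$, the last term has variance

$$
\int_0^\infty e^{-2\kappa t}\,\frac{4-e^{-3t}}3\,dt=\frac{\kappa+2}{\kappa(2\kappa+3)}. \tag{S2}
$$

Given the stored bits, the nuclei flip independently. Their variances add, which proves Eq. (4).

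At $\Lambda=11$, the choice $\kappa=3.7$ gives $0.42$. For $\kappa=\sqrt\Lambda\ge1$, the right side of Eq. (4) equals

$$
\frac1\kappa+\frac1{\kappa^2}+\frac1{2\kappa^3}+\frac1{2\kappa(2\kappa+3)}\le\frac1{\sqrt\Lambda}+\frac2\Lambda.
$$

This is the upper bound in Eq. (6).

## Supplementary Note 3: Noise of earlier sequences

The sequence of Ref. [3] integrates $2\cdot\mathbb 1[x=+1]-1$ over a window $T$, starting from level $+1$ or $0$. At $\varphi=0$, level $+1$ has population $p(t)=\tfrac13+\tfrac14e^{-t}-\tfrac1{12}e^{-3t}$. The time spent in that level has variance

$$
V=2\int_0^T\!dt\,p(t)\int_0^{T-t}\!du\,P_{+\to+}(u)-\Big(\int_0^Tp\,dt\Big)^2.
$$

The signal slope per center is

$$
\alpha=\int_0^T(P_{+\to+}-P_{0\to+})\,dt=\frac{1-e^{-T}}2+\frac{1-e^{-3T}}6.
$$

Therefore $1+\delta=(4V+T/\Lambda)/\alpha^2$. At $\Lambda=11$ these elementary integrals give:

| $T$ | 0.108 | 0.20 | 0.23 | 0.25 | 1 |
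|---|---|---|---|---|---|
| $V$ | 0.00272 | 0.00884 | 0.01150 | 0.01344 | 0.1551 |
| $\delta$ | 1.19 | 0.947 | 0.938 | 0.940 | 2.16 |

The best window is near $m=5800$. For large $\Lambda$ and small $T$, $\delta\simeq1/(\Lambda T)+4T/3$, with minimum $4/\sqrt{3\Lambda}$.

With outer-level storage and the same detection, the signal is $x-y$. Here $dy=(1-3y)\,dt+d\nu$, and the martingale $\nu$ also has variance rate $1+y$. Its covariance rate with $\mu$ is $-x$, which averages to zero at $\varphi=0$. Applying the argument of Eq. (S1) to $y$ gives

$$
\delta=\frac{(1+\kappa)^2}{2\kappa\Lambda}+\left[1+\Big(\frac{1+\kappa}{3+\kappa}\Big)^2\right]\frac{\kappa+2}{\kappa(2\kappa+3)}.
$$

At $\Lambda=11$ the minimum is $0.49$, near $\kappa=4.1$. For large $\Lambda$ it is $\sqrt{2/\Lambda}$ to leading order.

## Supplementary Note 4: Bound for adaptive protocols

The proof uses a Bayesian covariance inequality of the Bobrovsky–Zakai type [14]. The test function emphasizes bits that are erased early, because the record knows little about them. Likelihood ratios and the martingale isometry for counting processes are used as in Ref. [15].

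**Erasure times.** Generate the flips of nucleus $i$ with three independent Poisson clocks of rate 1. The first sets $x_i=0$ regardless of its value. The other two send $0$ to $+1$ and to $-1$, and otherwise do nothing. Let $\tau_i$ be the first tick of the first clock. Let $\omega$ collect all clocks and all random numbers used in the stochastic maps.

Let $R$ be the record up to an arbitrary finite time $T$. Given $\omega$ and $R$, all controls are fixed. So are the two trajectories $x_i^\pm$ that start from $\sigma_i=\pm1$, and these coincide after $\tau_i$.

For stream $j\in\{a,b\}$, let $rD_i^j(t)$ be the brightness of $x_i^+$ minus that of $x_i^-$. Let $\lambda^j$ be the total count rate. Then

$$
|D_i^j|\le c\,\mathbb 1[\tau_i>t],\qquad \lambda^j\ge rN(1-c). \tag{S3}
$$

**Likelihood ratios.** At fixed $\omega$, let $\ell_i(t)$ be the likelihood of the record with $\sigma_i$ reversed, divided by its actual likelihood. Reversal changes $\lambda^j$ by $-r\sigma_iD_i^j$. With $M^j$ the counts minus their integrated rate,

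$$
d\ell_i=-\sigma_i\ell_i\sum_j\frac{rD_i^j}{\lambda^j}\,dM^j,\qquad \ell_i(0)=1.
$$

This equation also holds with feedback. By Eq. (S3), $\sum_j(rD_i^j)^2/\lambda^j\le\beta$, where $\beta=4\Lambda'/N$. The isometry and Grönwall's inequality give

$$
\mathbb E[\ell_i\mid\sigma,\omega]=1,\qquad \mathbb E[\ell_i(t)^2\mid\sigma,\omega]\le e^{\beta t}. \tag{S4}
$$

**Test function.** Take independent, identically distributed, bounded weights $w_i(\omega)\ge0$ of mean 1. At $\varphi=0$, set

$$
U=\tfrac12\sum_iw_i\sigma_i\,[1+\ell_i(T)],\qquad K=\mathbb E[U^2]/N.
$$

The product $\sigma_i(1+\ell_i)P(R\mid\sigma,\omega)$ is odd in $\sigma_i$. Hence $U$ is orthogonal to every bounded function of $R$. Equation (S4) also gives $\mathbb E[UZ]=N$. By Cauchy–Schwarz,

$$
\mathbb E\big[(Z-\mathbb E[Z\mid R])^2\big]\ge N/K.
$$

The score of the stored bits with respect to $\varphi$ is $Z$, so the score of the record is $\mathbb E[Z\mid R]$. Its variance is $F$, and it equals $N$ minus the left side above. Thus $F\le N(1-1/K)$, or

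$$
\delta\ge\frac1{K-1}. \tag{S5}
$$

**Variance.** Put $A^j=\sum_iw_i\ell_iD_i^j$. Then

$$
U=\sum_iw_i\sigma_i-\frac12\sum_j\int_0^T\frac{rA^j}{\lambda^j}\,dM^j.
$$

The integral has mean zero given $\sigma$ and $\omega$. The isometry therefore yields

$$
K=\mathbb E[w^2]+\frac{r^2}{4N}\sum_j\int_0^T\mathbb E\frac{(A^j)^2}{\lambda^j}\,dt. \tag{S6}
$$

Equation (S4) implies $\mathbb E[\ell_i\ell_{i'}\mid\sigma,\omega]\le e^{\beta t}$. With Eq. (S3),

$$
K\le\mathbb E[w^2]+\Lambda'\!\int_0^\infty\! e^{\beta t}\left\{\frac{N-1}N\,\mathbb E[w;\tau>t]^2+\frac{\mathbb E[w^2;\tau>t]}N\right\}dt. \tag{S7}
$$

This bound is independent of $T$, so it also covers unlimited readout times.

Choose $w=\kappa e^{-(\kappa-1)\tau}$ with $\kappa\ge1$ and $2\kappa>1+\beta$. Then

$$
\mathbb E[w;\tau>t]=e^{-\kappa t},\qquad \mathbb E[w^2;\tau>t]=\frac{\kappa^2e^{-(2\kappa-1)t}}{2\kappa-1}.
$$

Integration gives

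$$
K\le\frac{3\kappa^2}{4(2\kappa-1)}+\frac{\kappa^2}{4(2\kappa-1-\beta)}+\frac{(1-1/N)\Lambda'}{2\kappa-\beta}\le\frac{\kappa^2+\Lambda'}{2\kappa-1-\beta}. \tag{S8}
$$

For $\kappa=1+\beta+\sqrt{\Lambda'}$, the last expression is $(\kappa^2+\Lambda')/(\kappa+\sqrt{\Lambda'})\le\kappa$. Equation (S5) now proves Eq. (5). The bounds quoted for $N=31$ and $170$ follow from the middle expression with $\kappa=4.3$ and $4$.

## Supplementary Note 5: Large ensembles

Keep the exponential weights, and fix $\Lambda$, $c$, $\kappa$, $t$ and one stream. Write $u=N^{-1}\sum_i|D_i|$. The following four estimates hold in root mean square, with errors $O(N^{-1/2})$ that are uniform over protocols.

(i) The factors $\ell_i$ in $A/N$ can be replaced by 1. Indeed, Eq. (S4) gives $\mathbb E(\ell_i-1)^2\le e^{\beta t}-1=O(1/N)$.

(ii) The weights can then be replaced by $e^{-(\kappa-1)t}$. Given the full history up to $t$, the $D_i$ are fixed. The weights of the unerased nuclei are independent and bounded, with this conditional mean. Hence $|A|/N\le e^{-(\kappa-1)t}u+O(N^{-1/2})$.

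(iii) Equation (S3) gives $u\le ce^{-t}+O(N^{-1/2})$.

(iv) The count rate obeys $\lambda/(rN)\ge1-c+u/2-O(N^{-1/2})$.

To prove (iv), note that center $i$ has brightness at least $r(1-c+|D_i|/2+\sigma_iD_i/2)$. It suffices to show that $X=\sum_i\sigma_iD_i/c$ has $\mathbb EX^2=O(N)$.

Feedback can correlate $D_i$ with $\sigma_i$, but only through the information in the record $R_t$ up to time $t$. Independence of the bits, convexity of relative entropy and Eq. (S4) bound this information:

$$
I(\sigma;R_t\mid\omega)\le\sum_iI(\sigma_i;R_t\mid\sigma_{\ne i},\omega)\le\sum_i\ln\mathbb E\ell_i^2\le4\Lambda't.
$$

If $\sigma$ were independent of $(\omega,R_t)$, then $X$ would be a sum of independent signs with coefficients at most 1 in size. It would satisfy $\mathbb Ee^{X^2/4N}\le\sqrt2$. Apply the Donsker–Varadhan inequality $\mathbb E_P\psi\le D(P\Vert Q)+\ln\mathbb E_Qe^\psi$, as in adaptive data analysis [16], with $Q$ this product law. It gives

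$$
\mathbb EX^2\le4N\,(4\Lambda't+\ln\sqrt2),
$$

which proves (iv).

The function $u^2/(1-c+u/2)$ increases with $u$, and $\lambda/(rN)$ is never below $1-c$. By (i)–(iv), the integrand of Eq. (S6), including its prefactor and both streams, has limit superior at most

$$
\frac{rc^2e^{-2\kappa t}}{2-2c+ce^{-t}}\le\Lambda e^{-(2\kappa-\epsilon)t},\qquad \epsilon=\frac c{2-c}<1.
$$

The last step is Jensen's inequality, $1-\epsilon+\epsilon e^{-t}\ge e^{-\epsilon t}$. For $\beta\le1/2$, the integrand of Eq. (S7) is bounded by an integrable function independent of $N$. The reverse Fatou lemma gives

$$
\limsup_{N\to\infty}K\le\frac{\kappa^2}{2\kappa-1}+\frac\Lambda{2\kappa-\epsilon}. \tag{S9}
$$

For $\kappa=1+\sqrt\Lambda$ this is at most $(\kappa^2+\Lambda)/(\kappa+\sqrt\Lambda)\le\kappa$. Equation (S5) then proves the lower bound in Eq. (6). At $\Lambda=11$, the choice $\kappa=3.8$ gives $\delta\ge0.377$.

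A two-level memory with unit flip rate is equivalent to a reset to a random level at rate 2. Both proofs therefore apply with $\Lambda$ replaced by $\Lambda/2$. For large ensembles this gives $\delta\ge\sqrt{2/\Lambda}$. At $\Lambda=11$, the choice $\kappa=2.8$ gives $\delta\ge0.58$.

## Supplementary Note 6: Larger memories

Let every flip rate be at least 1 and every total exit rate at most $G$. Set $T=\Lambda^{-1/(k+1)}$. Constants may depend on $k$, $G$ and $c$.

**Upper bound.** Store the bit in levels $v_\pm$ at distance $d$, and define

$$
f(x)=\operatorname{sign}[\operatorname{dist}(x,v_-)-\operatorname{dist}(x,v_+)].
$$

Make $\{f\ge0\}$ dark in stream $a$ and $\{f\le0\}$ dark in stream $b$. Integrate $b-a$ up to time $T$.

Since $d\ge2k-1$, the value $f=\sigma_i$ survives any $k-1$ jumps. The time average of $f$ therefore differs from $\sigma_i$ with probability at most $q=(GT)^k/k!$. Its slope is at least $1-2q$, and its variance given $\sigma_i$ is at most $4q$. Adding the shot noise gives, for $q<1/2$,

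$$
\delta\le\frac{4q+1/(\Lambda T)}{(1-2q)^2}=O(\Lambda^{-k/(k+1)}).
$$

**Lower bound.** Couple the trajectories $x_i^\pm$ as follows. At each tick of a clock of rate 1, both take one step toward each other along a shortest path. If they are adjacent, only one steps. All remaining jumps are generated by thinning a second clock of rate $2G$. Once the trajectories meet, they move together using the second clock alone. Each trajectory then has the correct rates.

Let $\mathcal E_i$ be the event that, before time $T$, the first clock ticks at least $k$ times and the second does not tick. Its probability obeys

$$
p\ge e^{-(2G+1)T}\,T^k/k!.
$$

On $\mathcal E_i$ the trajectories meet before $T$, whatever the encoding. Use $w_i=\mathbb 1[\mathcal E_i]/p$ in Eq. (S6). Then $w_iD_i^j$ vanishes after $T$, and the estimate leading to Eq. (S7) gives

$$
K\le\frac1p+\Lambda'Te^{\beta T}\Big(1+\frac1{Np}\Big).
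$$

For $N\ge\Lambda^{k/(k+1)}$, both $\beta T$ and $1/(Np)$ are bounded. Hence $K=O(\Lambda^{k/(k+1)})$, and Eq. (S5) completes the proof of Eq. (7).

## Supplementary Note 7: Sensitivity with repeated storage

Start from equal nuclear populations $\pi_+=\pi_0=\pi_-=1/3$. An ideal swap on one transition divides the population of its two levels in the ratio $(1+\sin\varphi):(1-\sin\varphi)$.

To first order in $\varphi$, the swap sets the population difference across that transition to $2\varphi/3$. The difference across the other transition changes by minus half as much as the first. The mean $\langle x\rangle$ is the sum of the two differences.

After one swap, $\langle x\rangle=\varphi/3$. Each further swap, alternating between the transitions, halves the distance to $4\varphi/3$. After $L$ swaps,

$$
\langle x\rangle=g\varphi,\qquad g=\tfrac43-2^{1-L}.
$$

At $\varphi=0$ the nuclei are independent and stationary, with $\langle x(t)x(0)\rangle=\tfrac23e^{-t}$. Balanced detection with equal weights over a window $T$ therefore gives

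$$
N\operatorname{Var}\hat\varphi\le\frac{\tfrac43(T-1+e^{-T})+T/\Lambda}{g^2(1-e^{-T})^2}.
$$

For $L=9$, $\Lambda=11$ and $T=0.108$ ($m=2700$), this is $0.94$. Supplementary Note 3 gives $1+\delta=2.19$ for the sequence of Ref. [3] at the same $T$.

With the weights of Eq. (3), the mean variance rate of $\mu$ is now $4/3$. Equation (S1) gives

$$
N\operatorname{Var}\hat\varphi\le\frac1{g^2}\left[\frac23+\frac2{3\kappa}+\frac{(1+\kappa)^2}{2\kappa\Lambda}\right],
$$

which is $0.63$ at $\kappa=4$.
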